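\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbX}{\partial_*X}
\newcommand{\mbY}{\partial_*Y}

\title{Quasi-Mobius bijections of Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney, Cordes and Murray showed that a homeomorphism between the Morse boundaries of proper cocompact spaces comes from a quasi-isometry exactly when both the map and its inverse are 2-stable and quasi-mobius. We express the quasi-mobius condition as an inequality for distances between quasi-geodesics, in a form that makes sense for any bijection, and prove that this one inequality suffices. Continuity, 2-stability and both conditions on the inverse follow from it. When the domain is CAT(0), it is enough to test the inequality on geodesics.
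\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group can be recovered from its boundary, provided one remembers the cross-ratio as well as the topology. This is a theorem of Paulin \cite{Pa}: between boundaries of proper cocompact hyperbolic spaces, the maps induced by quasi-isometries are the quasi-mobius homeomorphisms. The condition has a simple geometric meaning. Up to sign and a bounded error, the cross-ratio of $a,b,c,d$ is the larger of the distances $d([a,b],[c,d])$ and $d([a,d],[b,c])$. So a map is quasi-mobius when geodesics that pass near each other are sent to geodesics that pass near each other.

The Morse boundary $\mbX$ of Charney--Sultan \cite{CS} and Cordes \cite{Co} extends the Gromov boundary to all proper geodesic spaces. Charney, Cordes and Murray \cite[Theorem 4.5]{CCM} proved a version of Paulin's theorem for it. For cocompact spaces with at least three boundary points, a map $f:\mbX\to\mbY$ is induced by a quasi-isometry if and only if $f$ is a homeomorphism and both $f$ and $f^{-1}$ are 2-stable and quasi-mobius. Here 2-stability means that uniformly Morse geodesics are sent to uniformly Morse geodesics. They ask whether it follows from the quasi-mobius condition, especially for CAT(0) spaces \cite[Question 4.7]{CCM}.

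Mousley and Russell \cite{MR} obtained a similar theorem for hierarchically hyperbolic groups, and Qing and Zalloum \cite{QZ} one for sublinearly Morse boundaries of CAT(0) groups. Both assume stability. Liu \cite{Li} gave bi-H\"older, quasisymmetric and quasiconformal criteria, and Han and Liu \cite{HL} replaced cocompactness by a uniform perfectness condition. Their criteria are again imposed on both a homeomorphism and its inverse.

In this paper we remove continuity, stability and all hypotheses on the inverse. The cross-ratio of \cite{CCM} is attached to a Morse gauge, so we must first say what quasi-mobius means for a map that is not known to respect gauges. Call a pair of points in $\mbX$ \emph{$N$-admissible} if either the pair or its image is joined by $N$-Morse geodesics. We say that $f$ is \emph{quasi-mobius on quasi-geodesics} if
\[ d(\mu,\mu')\le \psi\big(d(\gamma,\gamma')\big) \]
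whenever $\gamma,\gamma'$ are quasi-geodesics joining two $N$-admissible pairs and $\mu,\mu'$ are quasi-geodesics joining their images. The function $\psi$ may depend on $N$ and on the quasi-geodesic constants. If the inequality is required only when all four paths are geodesics, we say that $f$ is \emph{quasi-mobius on geodesics}.

\begin{maintheorem}
Let $f:\mbX\to\mbY$ be a bijection, where $X$ and $Y$ are proper cocompact geodesic spaces and $\mbX$ has at least three points.
\begin{enumerate}
\item The map $f$ is induced by a quasi-isometry if and only if it is quasi-mobius on quasi-geodesics.
\item If $X$ is CAT(0), then $f$ is induced by a quasi-isometry if and only if it is quasi-mobius on geodesics.
\end{enumerate}
\end{maintheorem}

When $f$ and $f^{-1}$ are 2-stable, both of our conditions reduce to the quasi-mobius condition of \cite{CCM} for $f$ alone (Proposition \ref{compare}). The extension theorem of \cite{CCM} is therefore a special case of (1). By Murray's work \cite{Mu}, part (2) applies to rank one groups.

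\begin{cor}
Let $G$ be a rank one group, not virtually cyclic, acting geometrically on a proper CAT(0) space $X$. A finitely generated group $H$ is quasi-isometric to $G$ if and only if some bijection $\mbX\to\partial_*H$ is quasi-mobius on geodesics.
\end{cor}

The proof has two steps. We first show that the inequality forces 2-stability. This answers the question of \cite{CCM} positively for our formulation. It does not address formulations that test only those 4-tuples which are uniformly Morse in the domain, and Example \ref{spiral} shows that the Main Theorem fails for those. We then extend $f$ to the interior using centers of triangles, as in \cite{Pa,CCM}, and replace the use of $f^{-1}$ by a counting argument. The counting is in the spirit of the passage from weakly quasisymmetric to quasisymmetric maps in \cite{TV}.

\section{Preliminaries}

All spaces are proper and geodesic. We write $[p,q]$ for a geodesic from $p$ to $q$, and $d(A,B)$ for the infimal distance between two sets. In proofs, ``near'' means within a distance that depends only on the data allowed in the statement.

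\subsection{Morse triangles}
A geodesic is \emph{$N$-Morse} if its $N(\lambda,\epsilon)$-neighborhood contains every $(\lambda,\epsilon)$-quasi-geodesic with endpoints on it. As a set, $\mbX$ consists of the Morse rays up to finite Hausdorff distance. Put $\overline X=X\cup\mbX$. A \emph{pair} or \emph{triple} will always consist of distinct points of the boundary. It is \emph{$N$-Morse} if all geodesics joining two of its points are $N$-Morse. Every pair is joined by a geodesic and is $N$-Morse for some $N$ \cite{Co}.

For $k\ge1$, a \emph{$k$-path} is a 1-Lipschitz map $\gamma$ from a closed interval, possibly infinite, such that
\[ |s-t|\le k\big(d(\gamma(s),\gamma(t))+1\big)\quad\text{for all } s,t. \]
It \emph{ends at} $a\in\mbX$ if one of its tails is at finite Hausdorff distance from a ray representing $a$. Each quasi-geodesic segment is uniformly Hausdorff close to a $k$-path with the same endpoints, with $k$ depending only on its constants \cite[Lemma III.H.1.11]{BH}. So the Morse property can be tested on $k$-paths.

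The following nearest point surgery is standard; compare \cite[Section 2]{Co}.

\begin{lemma}[Feet]\label{feet}
Let $\gamma$ be a $k$-path with ends in $\overline X$, and suppose $c\in\overline X$ is not an ideal end of $\gamma$. There is a point $p\in\gamma$, called a \emph{foot} of $c$, and a geodesic $[c,p]$ whose concatenation with either part of $\gamma$ issuing from $p$ is a $(2k+1)$-path. If $c\in X$, any nearest point of $\gamma$ is a foot.
\end{lemma}

\begin{proof}
Let $c\in X$ and let $p$ be a nearest point. For $y\in[c,p]$ and $z\in\gamma$ we have $d(y,p)\le d(y,z)$, and so $d(p,z)\le2d(y,z)$. This gives the claim.

For $c\in\mbX$, fix $o\in\gamma$, let $c_n$ go to infinity along $[o,c]$, and let $p_n$ be a foot of $c_n$. Then $p_n$ lies on a $(2k+1)$-path from $c_n$ to $o$, hence in a fixed neighborhood of $[o,c]$. Since $c$ is not an end of $\gamma$, the sequence $p_n$ is bounded. Now apply the Arzel\`a--Ascoli theorem.
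\end{proof}

Let $P_k(a,b)$ be the union of all $k$-paths from $a$ to $b$, with $P_k(a,a)=\emptyset$ for $a\in\mbX$. The lemma gives
\begin{equation}\label{tri}
P_k(a,b)\subseteq P_{2k+1}(a,c)\cup P_{2k+1}(c,b)\qquad\text{for all } a,b,c\in\overline X.
\end{equation}

\begin{lemma}[Morse Triangles]\label{morse}
For all $N,k$ there are $N',R$ such that the following hold.
\begin{enumerate}
\item Subpaths of an $N$-Morse geodesic are $N'$-Morse. Every $k$-path with the same ends as the geodesic is within Hausdorff distance $R$ of it.
\item If two sides of a geodesic triangle with vertices in $\overline X$ are $N$-Morse, then the third side is $N'$-Morse and the triangle is $R$-slim.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma 2.1]{Co}, \cite[Lemmas 2.3 and 2.4]{CCM} and \cite[Lemmas 2.3 and 2.5]{HL}. The statement about infinite $k$-paths reduces to the finite case. Indeed, joining distant points of the geodesic to their feet turns longer and longer portions of the path into $(4k+3)$-paths with endpoints on the geodesic.
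\end{proof}

A point is an \emph{$r$-center} of a triple if every geodesic joining two points of the triple passes within $r$ of it. By Lemma \ref{morse}, an $N$-Morse triple has an $r$-center with $r$ depending only on $N$. In the next lemma the geodesic $\nu$ is arbitrary. It need not be uniformly Morse, and it may be a single point.

\begin{lemma}\label{rays}
For all $N,r$ there are $N',R$ with the following properties. Let $I=\{a,b\}$ and $J$ be $N$-Morse pairs, each joined by a geodesic passing within $r$ of $y$, and let $\nu$ be a geodesic.
\begin{enumerate}
\item The rays $[y,a]$ and $[y,b]$ are $N'$-Morse. If $\nu$ comes within $r$ of both, then $d(y,\nu)\le R$.
\item For distinct $e\in I$ and $e'\in J$, the pair $(e,e')$ is $N'$-Morse and $[e,e']$ lies in the $R$-neighborhood of $[y,e]\cup[y,e']$.
\item If $I\cap J=\emptyset$ and $\nu$ comes within $r$ of all four geodesics $[e,e']$, then $d(y,\nu)\le R$.
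\item If $x$ is an $r$-center of an $N$-Morse triple and $\nu$ comes within $r$ of all three sides, then $d(x,\nu)\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $[a,b]$ at a point $y'$ within $r$ of $y$. By Lemma \ref{morse}, the rays from $y$ are uniformly Morse and lie near the corresponding halves of $[a,b]$. If $\nu$ comes near both rays, then a subsegment of $\nu$ can be extended by two short segments to a path with endpoints on opposite halves. This path passes near $y'$ by Lemma \ref{morse}(1), which proves (1). Part (2) follows from Lemma \ref{morse}(2).

In (3), for each $(e,e')\in I\times J$ the geodesic $\nu$ comes near $[y,e]$ or $[y,e']$. So it comes near both rays to $I$ or both rays to $J$, and (1) applies. Likewise, in (4) it comes near two of the three rays from $x$.
\end{proof}

\subsection{Detours}
The next lemma converts a detour around a point into two quasi-geodesics that are far apart. It resembles the coarse Menger theorem for two paths \cite[Theorem 8.1]{GP}, but we also need control of the quasi-geodesic constants.

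\begin{lemma}[Detours]\label{star}
Let $\rho_1,\dots,\rho_4$ be geodesic rays from $m$ such that $d(\rho_i(s),\rho_j(t))\ge s+t-E$ for $i\ne j$. Let $\beta$ be a $q$-path whose ends lie on, or are asymptotic to, two different rays. If $d(m,\beta)>E$, then there is a $400q$-path whose tails run along two of the rays and whose distance from the other two is at least $d(m,\beta)/10$.
\end{lemma}

\begin{proof}
Write $|z|=d(m,z)$, and put
\[ \phi_i(z)=d(z,\rho_i)-|z|/8,\qquad V_i=\{\phi_i\le0\}. \]
Each $\phi_i$ is $9/8$-Lipschitz. If $z$ lies in two of the $V_i$, then $7|z|/4-E\le|z|/4$, so $|z|\le2E/3$. Thus no point of $\beta$ lies in two of these closed sets, although $\beta$ meets at least two of them. Take a shortest subpath $\beta'$ joining two of them, say from $z\in V_1$ to $z'\in V_2$. Its interior misses all the $V_i$, so all the $\phi_i$ are nonnegative on $\beta'$.

Let $\gamma$ run from $z$ to a nearest point of $\rho_1$ and then outward along $\rho_1$. By Lemma \ref{feet} it is a 3-path. Since $d(z,\rho_1)\le|z|/8$, we find on each of its two pieces that
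\[ |\gamma(s)|\ge 7|z|/8>2E/3,\qquad \phi_1(\gamma(s))\le -s/8. \]
In particular $\gamma$ lies in $V_1$ and misses the other $V_i$. Whenever $\phi_1(w)\ge0$ we get $s\le9d(\gamma(s),w)$, and hence $d(z,w)\le10d(\gamma(s),w)$. It follows that attaching $\gamma$ to $\beta'$ produces a $19q$-path. The function $\phi_2$ is nonnegative on this path, so attaching the analogous tail at $z'$ produces a $19^2q$-path. Each of its points $w$ satisfies $d(w,\rho_i)\ge|w|/8\ge7d(m,\beta)/64$ for $i=3,4$.
\end{proof}

\subsection{Centers}\label{centers}
Suppose now that $X$ is cocompact and $\mbX$ has at least three points. Translating a single triple, we find $N_0$, $r_0$ and, for each $x\in X$, an ordered $N_0$-Morse triple $\tau_x$ with $r_0$-center $x$. Constants may depend on $N_0$ and $r_0$ from now on.

\begin{lemma}\label{side}
For every $N$ there are $N_1,r_1$ such that the following holds. Let $\lambda:\R\to X$ be a geodesic joining an $N$-Morse pair $(a,b)$. For each $t$ there are $c_t,c_t'\in\mbX$ such that $a,b,c_t,c_t'$ are distinct, and every geodesic joining two of them is $N_1$-Morse and passes within $r_1$ of $\lambda(t)$.
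\end{lemma}

\begin{proof}
Let $x=\lambda(t)$. By Lemma \ref{rays}(2), all pairs in $\tau_x\cup\{a,b\}$ are uniformly Morse. Each side of $\tau_x$ passes near $x$. So by slimness, for all but at most one $c\in\tau_x$ we have $c\ne a$ and $[a,c]$ passes near $x$. The same holds for $b$. Choose $c_t\in\tau_x$ that works for both.

By Lemma \ref{rays}(1), the distance from $\lambda(t+s)$ to $[a,c_t]$ tends to infinity with $s$, uniformly in $t$ and $\lambda$. On the other hand $[a,c_{t+s}]$ passes near $\lambda(t+s)$. For a fixed large $s$ we therefore have $c_{t+s}\ne c_t$, and $[c_t,c_{t+s}]$ passes near $\lambda(t+s)$ by slimness. Put $c_t'=c_{t+s}$.
\end{proof}

Morse geodesics in CAT(0) spaces are contracting \cite[Theorem 2.9]{CS}. We use this in the following standard form (see \cite[Section 3]{BF}). For each $N$ there is $D\ge1$ such that the nearest point projection $\pi$ to an $N$-Morse geodesic satisfies
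\begin{equation}\label{contract}
d(\pi x,\pi x')>D\ \Longrightarrow\ [\pi x,\pi x']\text{ lies in the $D$-neighborhood of }[x,x'].
\end{equation}

\begin{lemma}[Bridges]\label{bridge}
There is a constant $L>0$ with the following property. If $d(x,x')\ge L$, there are disjoint pairs $I\subset\tau_x$ and $J\subset\tau_{x'}$ such that, for all $e\in I$ and $e'\in J$, each point of $[x,x']$ is within $L$ of a 7-path from $e$ to $e'$. If $X$ is CAT(0), these paths can be taken to be geodesics.
\end{lemma}

\begin{proof}
The rays from $x$ to $\tau_x$ are uniformly Morse. Choose $R$ so that $P_7(x,e)$ lies in the $R$-neighborhood of $[x,e]$ for all $x$ and all $e\in\tau_x$. In the CAT(0) case, require also that \eqref{contract} holds for these rays with $D=R$.

By Lemma \ref{rays}(1), there is $T$ such that the part of $[x,x']$ at distance at least $T$ from $x$ comes within $R$ of at most one ray $[x,e]$ with $e\in\tau_x$. Let $I$ consist of two points of $\tau_x$ whose rays it avoids. Define $J$ symmetrically. For $e\in I$ and $e'\in J$, two applications of \eqref{tri} give
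\[ [x,x']\subseteq P_7(x,e)\cup P_7(e,e')\cup P_7(e',x'). \]
Points at distance at least $T$ from both ends must lie in the middle set. In particular $e\ne e'$ if $d(x,x')\ge2T$, and the first claim holds with $L=2T$.

Now let $X$ be CAT(0), and let $\pi$ be the projection to $[x,e]$. By \eqref{contract} and the choice of $I$, we have $d(x,\pi x')\le T+R$. Suppose that some $v\in[x',e']$ has $d(\pi v,\pi x')>R$. Then $[x',e']$ passes within $T+2R$ of $x$. By convexity of the metric, the point of $[x',x]$ at distance $T$ from $x'$ is within $T(T+2R)/d(x,x')$ of $[x',e']$. For large $L$ this contradicts the choice of $J$.

Hence $\pi$ maps $[x',e']$ into the ball of radius $T+2R$ about $x$. By \eqref{contract}, a segment joining distant points of $[x,e]$ and $[x',e']$ passes within $T+3R$ of $x$, and by symmetry within $T+3R$ of $x'$. A limit of these segments is a geodesic from $e$ to $e'$. By convexity, its $(T+3R)$-neighborhood contains $[x,x']$.
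\end{proof}

\begin{lemma}\label{proj}
Let $X$ be CAT(0), let $\lambda$ be an $N$-Morse geodesic from $a$ to $b$, and let $D$ be as in \eqref{contract}. There is a map $\pi:\mbX\to[-\infty,\infty]$, finite except that $\pi(a)=-\infty$ and $\pi(b)=\infty$, with the following property. If $\pi(v)-\pi(u)>D$, then some geodesic $[u,v]$ passes within $D$ of $\lambda(t)$ for every real $t\in[\pi(u),\pi(v)]$.
\end{lemma}

\begin{proof}
Identify $\lambda$ with $\R$. For each $u$, let $u_n$ go to infinity along $[\lambda(0),u]$. By \eqref{contract}, the projection of $u_n$ to $\lambda$ is within $D$ of this ray, so it stays bounded unless $u\in\{a,b\}$. Pass to a subsequence and let $\pi(u)$ be the limit of the projections. Then apply \eqref{contract} to $[u_n,v_n]$ and pass to a limit.
\end{proof}

\section{Bijections induced by quasi-isometries}

\subsection{Quasi-mobius maps}
Let $f:\mbX\to\mbY$ be a bijection. Following \cite{CCM}, it is \emph{2-stable} if for every $N$ there is $N'$ such that the image of each $N$-Morse pair is $N'$-Morse.

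\begin{definition}
A pair in $\mbX$ is \emph{$N$-admissible} if it or its image is $N$-Morse. The map $f$ is \emph{quasi-mobius on quasi-geodesics} if for all $N,k$ there is a nondecreasing function $\psi_{N,k}:[0,\infty)\to[0,\infty)$ such that
\[ d(\mu,\mu')\le\psi_{N,k}\big(d(\gamma,\gamma')\big) \]
for all $k$-paths $\gamma,\gamma'$ joining $N$-admissible pairs and all $k$-paths $\mu,\mu'$ joining their respective images. It is \emph{quasi-mobius on geodesics} if this holds whenever $\gamma,\gamma',\mu,\mu'$ are geodesics.
\end{definition}

\subsection{Cross-ratios}
In \cite{CCM} the cross-ratio $[a,b,c,d]$ is defined for 4-tuples all of whose pairs are $N$-Morse. Up to an error depending on $N$, its absolute value is $d(p,q)$, where $p$ and $q$ are centers of $(a,b,c)$ and $(a,c,d)$ \cite[Lemma 3.4]{CCM}. A map is quasi-mobius in their sense if, for each $N$, the absolute cross-ratio of the image of such a 4-tuple is bounded by a nondecreasing function of the original one.

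\begin{proposition}\label{compare}
If $f$ and $f^{-1}$ are 2-stable, then the following are equivalent: $f$ is quasi-mobius in the sense of \cite{CCM}; $f$ is quasi-mobius on quasi-geodesics; $f$ is quasi-mobius on geodesics.
\end{proposition}

\begin{proof}
We first claim that for a uniformly Morse 4-tuple:
\begin{itemize}
\item[(i)] $|[a,b,c,d]|$ is bounded if and only if $d([a,b],[c,d])$ and $d([a,d],[b,c])$ are both bounded;
\item[(ii)] if $d([a,b],[c,d])$ is bounded, then so is one of $|[a,b,c,d]|$ and $|[a,b,d,c]|$.
\end{itemize}
The geodesics $[a,b],[b,c]$ pass near $p$, and $[c,d],[a,d]$ pass near $q$. This gives one direction of (i). The geodesic $[a,b]$ always comes near $[a,c]$ and $[a,d]$. If it also comes near $[c,d]$, then it passes near $q$ by Lemma \ref{rays}(4). Similarly, if $[b,c]$ comes near $[a,d]$, it passes near $q$. When both $[a,b]$ and $[b,c]$ pass near $q$, the same lemma shows that $q$ is near $p$. This proves (i). For (ii), slimness shows that one of $[b,c]$ and $[b,d]$ passes near $q$, and we exchange $c$ with $d$ if necessary.

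By (i), being quasi-mobius on geodesics implies the condition of \cite{CCM}. Now assume the condition of \cite{CCM}. By stability, all $N$-admissible pairs and their images are uniformly Morse, so Lemma \ref{morse}(1) lets us replace $k$-paths by geodesics. If two admissible pairs share a point, the geodesics joining their images come near each other. Otherwise suppose $d([a,b],[c,d])\le t$. By Lemma \ref{rays}(2), the 4-tuple and its image have Morse gauges depending only on $N$ and $t$. Applying (ii) in $X$ and then (i) in $Y$ bounds $d([fa,fb],[fc,fd])$. So $f$ is quasi-mobius on quasi-geodesics. The remaining implication is trivial.
\end{proof}

\begin{theorem}\label{forward}
The boundary map of a quasi-isometry is quasi-mobius on quasi-geodesics.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.7]{CCM}, it and its inverse are 2-stable and quasi-mobius in the sense of \cite{CCM}. Apply Proposition \ref{compare}.
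\end{proof}

The next example explains why pairs that are uniformly Morse only in the target must be tested.

\begin{example}\label{spiral}
Let $X$ and $Y$ be the standard Cayley graphs of $\Z^2*\Z$ and $\Z^3*\Z$. In both spaces, the Morse gauge of a geodesic and the supremum of the lengths of its segments in flats control one another. Boundary points correspond to infinite normal forms that use only finitely many elements of the first factor.

A two-armed spiral is a 1-Lipschitz bijection $\Z\to\Z^2$, so there is a 1-Lipschitz bijection $\Z^2\to\Z^3$ fixing the origin. Applying it to each syllable gives a 1-Lipschitz bijection $\Phi$ of the groups and a homeomorphism $f$ of the boundaries. The map $\Phi$ takes an $N$-Morse geodesic to a path uniformly close to a uniformly Morse geodesic, and hence takes centers near centers. So $f$ is 2-stable and quasi-mobius in the sense of \cite{CCM}. But $X$ and $Y$ have asymptotic dimensions 2 and 3, so they are not quasi-isometric.
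\end{example}

\section{Quasi-isometries induced by bijections}

In this section $X$ and $Y$ are cocompact, $\mbX$ has at least three points, and $f:\mbX\to\mbY$ is a bijection. We assume one of the following.
\begin{itemize}
\item[(A)] $f$ is quasi-mobius on quasi-geodesics.
\item[(B)] $X$ is CAT(0) and $f$ is quasi-mobius on geodesics.
\end{itemize}
By a \emph{line} we mean a path joining a pair in $\mbX$ that is a 7-path in case (A) and a geodesic in case (B). In both cases:
\begin{itemize}
\item[$(*)$] For all $N,r$ there is $R$ such that, if lines joining two $N$-admissible pairs come within $r$ of each other, then any geodesics joining the image pairs come within $R$ of each other.
\end{itemize}
Fix triples $\tau_x$ in $\mbX$ and $\sigma_y$ in $\mbY$ as in Section \ref{centers}. All constants may depend on $X$, $Y$ and $f$.

\subsection{Two-stability}
Let $(a,b)$ be an $N$-Morse pair, let $\lambda$ be a geodesic from $a$ to $b$, and let $\mu$ be a geodesic from $fa$ to $fb$. Call a constant \emph{uniform} if it depends on $N$ but not on $\lambda$ or $\mu$. Our goal is a uniform Morse gauge for $\mu$. We know that $\mu$ has some Morse gauge, and constants that depend on it will carry a star.

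Take $N_1,r_1,c_t,c_t'$ from Lemma \ref{side}. Say that $y\in Y$ is \emph{$r$-matched} with $t\in\R$ if $y$ is an $r$-center of $(fa,fb,fc_t)$. These triples are not yet known to be uniformly Morse, so we compare their centers by a metric inequality. If $[A,B]$ and $[C,C']$ come within $R$ of each other, then
\begin{equation}\label{four}
d(A,C)+d(B,C')\le d(A,B)+d(C,C')+2R.
\end{equation}

To apply this to finitely many points of $\mbY$, we \emph{approximate} them by points going to infinity along rays that represent them. By Lemma \ref{rays}(1), along a subsequence the segments between the approximating points converge to geodesics joining the boundary points. So finitely many upper bounds on the distances from such geodesics to one another, or to given points, remain true for the segments after adding 1. Let $R_1$ be 1 plus the constant in $(*)$ for $N_1$ and $2r_1+1$.

\begin{lemma}\label{match}
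There is a uniform constant $K\ge1$ such that, for every $r$, if $y$ and $y'$ are $r$-matched with $t$ and $t'$, then
\[ d(y,y')\le K(|t-t'|+r+1). \]
\end{lemma}

\begin{proof}
Choose $t=t_0,\dots,t_n=t'$ with steps at most 1 and $n\le|t-t'|+1$. Approximate $fa,fb,fc_{t_i}$ by $A,B,C_i$, and put $\theta(z)=d(A,z)-d(B,z)$.

If $|i-j|=1$, then $[A,C_i]$ and $[C_j,B]$ come within $R_1$ by $(*)$. Applying \eqref{four} in both orders gives $|\theta(C_i)-\theta(C_j)|\le2R_1$. Since $[A,C_0]$ and $[B,C_0]$ pass within $r+1$ of $y$, we have $|\theta(C_0)-\theta(y)|\le2(r+1)$. The same holds for $C_n$ and $y'$. Finally, $y$ and $y'$ lie within $r+1$ of $[A,B]$, so
\[ |\theta(y)-\theta(y')|\ge2d(y,y')-8(r+1). \]
Together these give $d(y,y')\le nR_1+6(r+1)$. Take $K=R_1+6$.
\end{proof}

\begin{proposition}\label{stableA}
In case (A), $f$ is 2-stable.
\end{proposition}

\begin{proof}
Fix $t$ and approximate $fa,fb,fc_t,fc_t'$ by $A,B,C,C'$, with $[A,B]\subset\mu$. For each splitting of these points into two pairs, the two segments come within $R_1$ by $(*)$. Moreover there is a fixed point $m_t\in\mu$ within $R_1$ of $[C,C']$ for all sufficiently good approximations.

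Let $S$ be the sum of the distances from $m_t$ to the four points. Then $d(A,B)+d(C,C')\ge S-2R_1$. By \eqref{four}, the corresponding sums for the other two splittings are at least $S-4R_1$. So the distance between any two of the four points is within $4R_1$ of the sum of their distances to $m_t$. In the limit we obtain rays from $m_t$ to $fa,fb,fc_t,fc_t'$ that satisfy the hypothesis of Lemma \ref{star} with $E=4R_1$. Two of them are the halves of $\mu$.

Let $\beta$ be a $q$-path between two of these rays as in Lemma \ref{star}, with $d(m_t,\beta)>E$. That lemma gives a $400q$-path joining two of the four boundary points, at distance at least $d(m_t,\beta)/10$ from the union of the other two rays. This union is an $E$-path. The corresponding geodesics in $X$ are $N_1$-Morse and come within $2r_1$ of each other. By (A), there is a uniform function $r(q)$ such that every such $\beta$ satisfies
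\begin{equation}\label{gate}
d(m_t,\beta)\le r(q).
\end{equation}
We take $r(q)\ge E$, so that this holds without the assumption $d(m_t,\beta)>E$. In particular $m_t$ is $r(1)$-matched with $t$.

Next we show that the points $m_t$ are uniformly dense in $\mu$. Let $y\in\mu$. Lemma \ref{side}, applied in $Y$, gives an $N^*$-Morse triple $(fa,fb,w)$ with $r^*$-center $y$. Let $\lambda(t)$ be a foot of $f^{-1}w$. It lies on lines joining each two of $a,b,f^{-1}w$. By $(*)$ and Lemma \ref{rays}(4), $y$ is $R^*$-matched with $t$, where $R^*$ does not depend on $y$. Lemma \ref{match} then bounds $d(y,m_t)$ independently of $y$. So the set of all $m_t$ is unbounded in both directions along $\mu$. The same lemma gives $d(m_t,m_{t'})\le K(r(1)+2)$ for $|t-t'|\le1$. Hence every point of $\mu$ is within $K(r(1)+2)$ of some $m_t$.

Finally, let $\beta$ be a $q$-path with endpoints on $\mu$. By \eqref{gate}, the segment of $\mu$ between them lies in the $R$-neighborhood of $\beta$, where $R$ depends only on $N$ and $q$. Subdivide this segment into steps of length at most 1. Choose parameters $s_j$, beginning and ending with those of the endpoints, so that $\beta(s_j)$ is within $R$ of the $j$th subdivision point. Then $|s_{j+1}-s_j|\le q(2R+2)$, and every parameter of $\beta$ lies between some $s_j$ and $s_{j+1}$. So $\beta$ stays within $R+q(2R+2)$ of $\mu$.
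\end{proof}

In case (B) we have no hypothesis on quasi-geodesics in $Y$. Instead we pull them back to $\mbX$ and project to $\lambda$.

\begin{proposition}\label{stableB}
In case (B), $f$ is 2-stable.
\end{proposition}

\begin{proof}
Take $\pi$ and $D$ from Lemma \ref{proj}. For $y\in Y$, let $p(y)\in\R$ be the median of the three values $\pi(f^{-1}e)$ with $e\in\sigma_y$. Call $y$ \emph{$r$-good} if it is $r$-matched with $p(y)$. Such a point is within $r$ of $\mu$.

\smallskip
\emph{Step 1. For each $M$ there is a uniform $r(M)$ such that, if $d(y,y')\le M$ and $|p(y)-p(y')|>D$, then $y$ and $y'$ are $r(M)$-good.}

Say $p(y)<p(y')$. Choose a pair $I\subset\sigma_y$ on which $\pi f^{-1}\le p(y)$ and a pair $J\subset\sigma_{y'}$ on which $\pi f^{-1}\ge p(y')$. By Lemma \ref{rays}(2), the four pairs $(e,e')\in I\times J$ have a Morse gauge depending only on $M$. Let $t\in\{p(y),p(y')\}$. By Lemma \ref{proj}, the preimage of each of these pairs is joined by a geodesic passing within $D$ of $\lambda(t)$. By $(*)$, every side of $(fa,fb,fc_t)$ comes near all four geodesics $[e,e']$. By Lemma \ref{rays}(3), it passes near $y$, and so also near $y'$.

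\smallskip
\emph{Step 2. There is $r^*$ such that every point of $\mu$ is $r^*$-good.}

In this step ``near'' may depend on the gauge of $\mu$. Let $y\in\mu$, put $t=p(y)$, and choose $I$ as above. Let $\nu$ be a side of $(fa,fb,fc_t)$. For $e\in I$, a geodesic from $f^{-1}e$ to $b$ passes within $D$ of $\lambda(t)$, and $(e,fb)$ is $N^*$-Morse by Lemma \ref{rays}(2). By $(*)$, $\nu$ comes near $[e,fb]$, and hence near $[y,e]$ or $[y,fb]$. Thus $\nu$ comes near both rays from $y$ to $I$, or else near $[y,fb]$. Symmetrically, it comes near two rays from $y$ to $\sigma_y$, or else near $[y,fa]$. In every case Lemma \ref{rays}(1) shows that $\nu$ passes near $y$.

\smallskip
\emph{Step 3. Conclusion.}

Subdivide a $q$-path into steps of parameter length $M=2qKD$, allowing the last step to be shorter. Call a step \emph{slow} if the values of $p$ at its ends differ by at most $D$. By Step 1, the ends of every other step are $r(M)$-good.

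Consider a run of consecutive slow steps, of total parameter length $\ell$, whose two ends are $r$-good. Across it $p$ changes by at most $D(\ell/M+1)$. Lemma \ref{match} gives
\[ \frac{\ell}{q}-1\le K\Big(\frac{D\ell}{M}+D+r+1\Big)=\frac{\ell}{2q}+K(D+r+1), \]
and therefore
\begin{equation}\label{run}
\ell\le2q\big(1+K(D+r+1)\big).
\end{equation}

Apply this first to $\mu$, with $q=1$. By Step 2 and \eqref{run}, there is no infinite run of slow steps. So every maximal run has $r(2KD)$-good ends, and \eqref{run} now bounds its length uniformly. Hence every point of $\mu$ is uniformly close to an $r(2KD)$-good point of $\mu$.

Now take any $k$-path with endpoints on $\mu$. Adding two segments of uniformly bounded length turns it into a $q$-path with $r(2KD)$-good endpoints, where $q$ depends only on $N$ and $k$. Put $r=\max\{r(2KD),r(2qKD)\}$. Every maximal run of slow steps has $r$-good ends. By \eqref{run}, each point of the path is within a distance depending only on $N$ and $k$ of an $r$-good point, and hence of $\mu$.
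\end{proof}

\subsection{Extending \texorpdfstring{$f$}{f} to the interior}
We now know that the triples $f\tau_x$ are uniformly Morse. Let $h(x)$ be a center of $f\tau_x$, with a constant independent of $x$.

\begin{lemma}\label{lines}
For all $N,r$ there is $R$ such that the following holds. If $x$ is within $r$ of a line from $a$ to $b$ and $(fa,fb)$ is $N$-Morse, then $h(x)$ is within $R$ of $[fa,fb]$. Moreover, $h$ is coarsely Lipschitz.
\end{lemma}

\begin{proof}
The line comes within $r+r_0$ of the three sides of $\tau_x$. By $(*)$, $[fa,fb]$ comes near the three sides of $f\tau_x$, so it passes near $h(x)$ by Lemma \ref{rays}(4).

If $d(x,x')\le1$, then $x'$ is within $r_0+1$ of the sides of $\tau_x$. By the first part, $h(x')$ is near the three sides of $f\tau_x$, and hence near $h(x)$. Since $X$ is geodesic, $h$ is coarsely Lipschitz.
\end{proof}

In \cite{CCM} the lower bound on $h$ comes from extending $f^{-1}$. The next proposition obtains it from $f$ alone.

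\begin{proposition}\label{proper}
For every $r$ there is $Q$ such that $d(h(x),h(x'))\le r$ implies $d(x,x')\le Q$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $r$. Put $y=h(x)$ and assume $d(x,x')\ge L$, with $L$ as in Lemma \ref{bridge}.

We first show that $h$ maps all of $[x,x']$ near $y$. Take $I$ and $J$ from Lemma \ref{bridge}. The pairs $fI$ and $fJ$ are uniformly Morse and their geodesics pass near $y$. So the four pairs $(fe,fe')$ with $(e,e')\in I\times J$ are uniformly Morse by Lemma \ref{rays}(2). For $z\in[x,x']$, Lemma \ref{lines} places $h(z)$ near all four geodesics $[fe,fe']$. By Lemma \ref{rays}(3), $h(z)$ is near $y$.

Now let $z,z'\in[x,x']$ with $d(z,z')\ge L$, and write $\tau_z=(a_1,a_2,a_3)$ and $\tau_{z'}=(a_1',a_2',a_3')$. Apply Lemma \ref{bridge} to $z,z'$. Any two 2-element subsets of $\{1,2,3\}$ meet, so for some $i$ we have $a_i\ne a_i'$ and $z$ is within $L$ of a line from $a_i$ to $a_i'$. The sides of $f\tau_z$ and $f\tau_{z'}$ pass near $y$, so $(fa_i,fa_i')$ is uniformly Morse by Lemma \ref{rays}(2). By Lemma \ref{lines}, its geodesics pass near $h(z)$, and hence near $y$. Lemma \ref{rays}(1) now gives $T$, depending only on $r$, such that the points at distance $T$ along $[y,fa_i]$ and $[y,fa_i']$ are more than 2 apart.

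Since $Y$ is proper and cocompact, the closed ball of radius $T$ about $y$ is covered by $P$ balls of radius 1, with $P$ independent of $y$. Label each $z\in[x,x']$ by an ordered triple of these balls, containing the points at distance $T$ along rays from $y$ to the three points of $f\tau_z$. We have shown that points at distance at least $L$ receive different labels. There are $P^3$ labels, so $d(x,x')\le P^3L$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{reverse}
In both cases (A) and (B), the map $h$ is a quasi-isometry and $\partial_*h=f$.
\end{theorem}

\begin{proof}
Let $(a,b,c)$ be a triple and let $\alpha$ be a ray representing $a$. It lies in a bounded neighborhood of both $[a,b]$ and $[a,c]$. By Lemma \ref{lines}, $h(\alpha)$ lies in a bounded neighborhood of both $[fa,fb]$ and $[fa,fc]$. By Lemma \ref{rays}(1) and (2), it therefore lies in a bounded neighborhood of a ray representing $fa$. By Proposition \ref{proper}, it goes to infinity.

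Given $y\in Y$, choose $a,b$ so that $fa$ and $fb$ are two points of $\sigma_y$. By Lemma \ref{lines}, $h$ maps the integer points of $[a,b]$ to a sequence with bounded steps in a bounded neighborhood of $[fa,fb]$, with both bounds independent of $y$. By the first paragraph, this sequence runs from one end of $[fa,fb]$ to the other. So it passes within a fixed distance of $y$.

Thus $h$ is coarsely Lipschitz, uniformly proper and coarsely onto. Since $X$ and $Y$ are geodesic, it is a quasi-isometry. The first paragraph shows that $\partial_*h(a)=fa$ for every $a$.
\end{proof}

Theorems \ref{forward} and \ref{reverse} together prove the Main Theorem. In particular $f$ is a homeomorphism, by \cite{Co}.

\begin{remark}
Cocompactness was used only to supply the triples $\tau_x$ and $\sigma_y$ and the covering number $P$. So the Main Theorem also holds for the center-exhaustive spaces of \cite{HL}, provided that for each $T$ the balls of radius $T$ in $Y$ are covered by boundedly many unit balls. This last condition cannot be dropped. Let $X$ be the trivalent tree, and obtain $Y$ by collapsing disjoint segments of lengths $1,2,3,\dots$ to points. The induced bijection of boundaries does not increase distances between geodesics, but it is not induced by a quasi-isometry.
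\end{remark}

Outside the CAT(0) setting our proof uses quasi-geodesics both in Lemma \ref{bridge} and in Proposition \ref{stableA}. We have not been able to avoid them.

\begin{question}
Does part (2) of the Main Theorem hold for every proper cocompact geodesic space $X$?
\end{question}

\end{document}
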